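\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
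\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ses}[3]{0\to{#1}\to{#2}\to{#3}\to 0}

\begin{document}

\title[Smooth Hilbert schemes of curves in $V_{22}$]{Smooth Hilbert schemes of curves in the Fano threefolds of degree $22$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth prime Fano threefold of degree $22$, for instance the Mukai--Umemura variety. We find all pairs $(d,g)$ for which the Hilbert scheme of curves of degree $d$ and genus $g$ in $X$ is non-empty, and all pairs for which it is smooth. In each smooth case we describe the Hilbert scheme globally and compute its Poincar\'e polynomial. In particular, the Hilbert scheme of genus zero curves of degree $d$ in the Mukai--Umemura variety is smooth exactly for $2\le d\le 5$.
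\end{abstract}

\maketitle

\section{Motivation and results}
All schemes are defined over $\CC$.

\subsection{Motivation}
Throughout, $X\subset\PP^{13}$ is a smooth Fano threefold with $\Pic(X)=\ZZ H$, $H=-K_X$ and $H^3=22$. The most symmetric example is the Mukai--Umemura (MU) variety. Let $\bH_{d,g}(X)$ be the Hilbert scheme of subschemes with Hilbert polynomial $dm+1-g$, $d\geq1$, and put $\bH_d(X)=\bH_{d,0}(X)$. The scheme of lines
\[
\Gamma:=\bH_1(X)
\]
is a plane quartic. It is smooth for general $X$, and it is a double conic for the MU-variety. One also knows that $\bH_2(X)\cong\PP^2$ and $\bH_3(X)\cong\PP^3$ (\cite{KS04,KPS18}).

Using a torus action, Chung, Kim and Kim \cite[Theorem 1.1]{CKK24} proved that for the MU-variety $\bH_4(X)$ is a smooth fourfold with Poincar\'e polynomial $1+p+2p^2+p^3+p^4$. Chung and Lee \cite[Theorem 1.1]{CL26} then treated a \emph{general} $X$. They identified $\bH_4(X)$ with $\Gr(2,4)$, $\bH_5(X)$ with a $\PP^3$-bundle over $\PP^2$, and $\bH_6(X)$ with the blow-up of a Kronecker moduli space along $\Gamma$. They also observed that their argument for quartics applies to the MU-variety. In this paper we settle the questions of \cite{CKK24}, smoothness and the Poincar\'e polynomial in the smooth case, for every $X$, every degree and every genus.

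\subsection{Results}
For $r\in\ZZ$ and $d\geq1$ put
\[
\kappa(r)=\max\{k\in\ZZ\mid k(k+11-r)\le 12\},\qquad \pi(d)=\sum_{i\geq0}\kappa(d-22i)-1.
\]
Then $\kappa(r)=0$ for $r<0$ and $\kappa(0)=1$. The substitution $k\mapsto k+11-r$ gives
\begin{equation}\label{kappasym}
\kappa(22-r)=\kappa(r)+11-r.
\end{equation}
So $\kappa$ is determined by Table \ref{tab}, and
\[
\pi(22j)=11j^2+1,\qquad \pi(22j+r)=11j^2+jr+\kappa(r)-1\quad(1\le r\le21).
\]

\begin{theorem}[Proposition \ref{mainpr}]\label{mainthm}
The Hilbert scheme $\bH_{d,g}(X)$ is non-empty if and only if $g\le\pi(d)$. In this range it is smooth if and only if one of the following holds:
\begin{enumerate}
\item $g=\pi(d)$ and $d\not\equiv\pm1,\pm6,\pm9,11\pmod{22}$;
\item $g=\pi(d)-1$ and $d\equiv0\pmod{22}$;
\item $\Gamma$ is smooth, and either $g=\pi(d)$ or $(d,g)=(1,-1)$.
\end{enumerate}
\end{theorem}

Write $P(Y)=\sum_i b_i(Y)p^{i/2}$, $[n]=1+p+\dots+p^{n-1}$ and $\binom nk_p=P(\Gr(k,n))$. Put $\gamma=P(\Gamma)$. Thus $\gamma=1+6p^{1/2}+p$ if $\Gamma$ is smooth, and $\gamma=1+p$ for the MU-variety. Let $\bK$ be the moduli space of stable representations of dimension vector $(3,2)$ of the Kronecker quiver with three arrows. It is a smooth sixfold with $P(\bK)=1+p+3p^2+3p^3+3p^4+p^5+p^6$ (\cite{Dre88}).

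\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l}
$r$&$\kappa(r)$&$\bB_r\cong\bB_{22-r}$&$P(\bB_r)$\\ \hline
1&1&$\Gamma$&$\gamma$\\
2&1&$\PP^2$&$[3]$\\
3&1&$\PP^3$&$[4]$\\
4&1&$\Gr(2,4)$&$\binom42_p$\\
5&1&a $\PP^3$-bundle over $\PP^2$&$[3][4]$\\
6&1&$\Bl_\Gamma\bK$&$P(\bK)+p[4]\gamma$\\
7&2&a point&$1$\\
8&2&$\PP^2$&$[3]$\\
9&2&$\Bl_\Gamma\Gr(2,4)$&$\binom42_p+p[2]\gamma$\\
10&3&a point&$1$\\
11&3&$\Bl_\Gamma\PP^3$&$[4]+p\gamma$
\end{tabular}
\medskip
\caption{The spaces $\bB_r$}\label{tab}
\end{table}

\begin{theorem}[Section \ref{final}]\label{mainthm2}
For $1\le r\le21$ there are schemes $\bB_r$, of the form given in Table \ref{tab}, such that $\bH=\bH_{d,\pi(d)}(X)$ has the following description.
\begin{enumerate}
\item Let $d=22j+r$ with $1\le r\le21$, and put $a=\kappa(r)$, $b=\kappa(22-r)$. If $j=0$, then $\bH$ is a $\Gr(a-1,a+b)$-bundle over $\bB_r$. If $j\geq1$, it is a $\PP^{\pi(d)}$-bundle over a $\Gr(a,a+b)$-bundle over $\bB_r$. Accordingly
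\[
P(\bH)=\binom{a+b}{a-1}_pP(\bB_r)\qquad\text{or}\qquad P(\bH)=[\pi(d)+1]\binom{a+b}{a}_pP(\bB_r).
\]
\item If $d=22$, then $\bH\cong\Gr(2,14)$. If $d=22j$ with $j\geq2$, then $\bH$ is a $\PP^{\pi(d)}$-bundle over $\PP^{13}$, so $P(\bH)=[14][\pi(d)+1]$.
\item Suppose that $22\mid d$, or that $d=1$ and $\Gamma$ is smooth. Then $\bH_{d,\pi(d)-1}(X)$ is the blow-up of $\bH\times X$ along the universal curve $\cC$. Its Poincar\'e polynomial is $[4]P(\bH)+pP(\cC)$, where $P(\cC)$ is $[2]\gamma$ for $d=1$, $[4]\binom{13}2_p$ for $d=22$, and $[4][13][\pi(d)]$ for $d>22$.
\end{enumerate}
\end{theorem}

For genus zero the two theorems give the following.

\begin{corollary}
The scheme $\bH_d(X)$ is smooth if and only if $2\le d\le5$, or $d\in\{1,6\}$ and $\Gamma$ is smooth. For the MU-variety,
\begin{align*}
P(\bH_5(X))&=1+2p+3p^2+3p^3+2p^4+p^5,\\
P(\bH_6(X))&=1+2p+5p^2+5p^3+5p^4+2p^5+p^6,
\end{align*}
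and $\bH_6(X)$ is singular.
\end{corollary}

\subsection{Comments on Theorems \ref{mainthm} and \ref{mainthm2}}
The rows $r\le3$ of Table \ref{tab} were known. For general $X$ the rows $r=4,5,6$ are the theorem of \cite{CL26}; our proofs allow $\Gamma$ to be singular or non-reduced. The spaces $\bB_7,\bB_8,\bB_9$ parameterize sheaves of rank two, and such bundles were studied in \cite{AF06,BF11,Fae14}. Theorem \ref{mainthm} is a counterpart for $X$ of the classification of smooth Hilbert schemes of $\PP^n$ by Skjelnes and Smith \cite{SS23}. For $d\gg0$, curves of maximal genus on a factorial threefold are shown to lie on a hyperplane section in \cite{DRS26}. We need the exact bound in all degrees.

Several ideas are borrowed. The genus bound combines Castelnuovo's method of hyperplane sections with the vector bundle method of Lazarsfeld \cite{Laz86} and Mukai \cite{Muk84}. The Grassmannian bundles and the duality in Section \ref{reduction} are threefold versions of constructions of Markman \cite{Mar01} and Yoshioka \cite{Yos99} on K3 surfaces. The resolutions \eqref{lowres} appear in \cite{AF06,KS04,CL26}. The blow-up in Theorem \ref{mainthm2}(3) is modelled on Chen and Nollet \cite{CN12}.

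\subsection{Plan of the paper}
Section 2 collects facts on stable sheaves and exceptional bundles. In Section 3 we bound the genus and reduce the curves of maximal genus to finitely many moduli spaces $\bB_r$. These are identified in Section 4. In Section 5 we treat the smaller genera and prove the theorems.

\subsection*{Notations and conventions}
\begin{itemize}
\item A curve is any closed subscheme $C$ of dimension one, and its genus is $1-\chi(\cO_C)$. CM means Cohen--Macaulay.
\item We regard $c_1$ as an integer, and identify $c_2$ and $\ch_2$ with their degrees.
\item $S\subset X$ is a very general hyperplane section, chosen after the sheaves under consideration. It is a K3 surface with $\Pic(S)=\ZZ H$ (\cite{Moi67}). All hyperplane sections of $X$ and of $S$ are integral.
\item $\PP(V)$ and $\Gr(k,V)$ parameterize subspaces.
\item We identify $\bH_{d,g}(X)$, as a scheme, with the moduli space of the rank one sheaves $I_C$ (\cite[Lemma B.5.6]{KPS18}). Its tangent space at $C$ is $\Ext^1(I_C,I_C)$.
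\end{itemize}

\section{Preliminary}

\subsection{Stable sheaves on $X$ and on $S$}
Let $F$ be a sheaf of rank $n$ with $c_1=m$ and $\ch_2=s$. On $S$ we have $\chi(F)=2n+s$ and $\chi(F,F)=2n(n+s)-22m^2$. A stable sheaf on $S$ has $\chi(F,F)\le2$, which is Mukai's inequality
\begin{equation}\label{mukai}
n(n+s)\le 11m^2+1.
\end{equation}
On $X$, restriction to $S$ and Serre duality give
\begin{equation}\label{rr}
\chi(F)-\chi(F(-1))=2n+s,\qquad \chi(F,F)=n(n+s)-11m^2.
\end{equation}
A stable sheaf on $X$ has $\Ext^3(F,F)=\Hom(F,F(-1))^*=0$, so
\begin{equation}\label{vdim}
\ext^1(F,F)-\ext^2(F,F)=1+11m^2-n(n+s).
\end{equation}

Call a sheaf on $X$ or $S$ \emph{positive} if it has no nonzero subsheaf supported in codimension $\geq2$, and all its nonzero torsion-free quotients have $c_1>0$. A sheaf with $c_1=1$ is positive if and only if it is either torsion-free and slope stable, or torsion-free of rank one on a hyperplane section. Thus for $c_1=1$ the words positive, stable and semistable all mean the same.

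\begin{lemma}[cf. \cite{Yos99,Mar01}]\label{updown}
Let $G$ be a positive sheaf on $X$ or $S$.
\begin{enumerate}
\item For a subspace $W\subset\Ext^1(G,\cO)$, the associated extension $G'$ of $G$ by $W^*\otimes\cO$ is positive.
\item Let $c_1(G)=1$ and let $V\subset\rH^0(G)$ have dimension at most $\rank G$. Then $V\otimes\cO\to G$ is injective with stable cokernel.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction we may assume $\dim W=\dim V=1$.

(1) Otherwise $G'$ has a slope stable torsion-free quotient $M$ with $c_1\le0$. The map $\cO\to M$ is nonzero because $G$ is positive. So $M$ has rank one and $\cO\subset M\subset M^{**}\cong\cO$. Hence $\cO\to M$ is an isomorphism and the extension splits, a contradiction.

(2) The sheaf $G$ is torsion-free, so $\cO\to G$ is injective. If $\cO\subset M\subset G$ and $M/\cO$ is supported in codimension $\geq2$, then $M\subset M^{**}=\cO$. Moreover every quotient of $G/\cO$ is a quotient of $G$.
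\end{proof}

When $W=\Ext^1(G,\cO)$ we call $G'$ the \emph{universal extension} of $G$.

\begin{lemma}\label{k3}
\begin{enumerate}
\item A stable sheaf $G$ on $S$ of rank $0$ with $c_1=1$ and $\chi(G)=11-r$ satisfies $h^1(G)\le\kappa(r)$ and $h^0(G)\le\kappa(22-r)$.
\item If $Z\subset S$ is finite of length $d$, then $h^0(I_Z(1))\le1+\kappa(22-d)$, and
\[
h^1(I_Z(m))\le\kappa(d-22(m-1))\quad\text{for }m\geq2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The universal extension of $G$ is stable of rank $h^1(G)$, with $\ch_2=11-r$. Apply \eqref{mukai} and then \eqref{kappasym}.

(2) For the first bound apply (1) to the quotient of $I_Z(1)$ by a nonzero section. For the second, let $k=h^1(I_Z(m))\geq1$. The universal extension of $I_Z(m)$ is positive and torsion-free, of rank $k+1$, with $c_1=m$ and $\ch_2=11m^2-d$. Refine its Harder--Narasimhan filtration to one with $t$ slope stable torsion-free factors, of ranks $n_i$ and first Chern classes $m_i$. Positivity gives $m_i\geq1$. Adding the inequalities \eqref{mukai}, each divided by $n_i$, we get
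\[
k+1+11m^2-d\le\sigma:=\sum_{i=1}^t\frac{11m_i^2+1}{n_i}.
\]
We claim that $\sigma\le11(m-1)^2+1+12/k$. If $t=1$, this follows from the Cauchy--Schwarz inequality $m^2/(k+1)\le(m-1)^2+1/k$. If $t=2$, then $\sigma$ is convex in each of $m_1\in[1,m-1]$ and $n_1\in[1,k]$, and the claimed bound is its largest value at the four corners. If $t\geq3$, then $m\geq3$ and
\[
\sigma\le\sum_i(11m_i^2+1)\le11(m-2)^2+25\le11(m-1)^2+1.
\]
Here the middle inequality holds because merging two of the $m_i$ increases the sum, and for three parts the maximum is at $(m-2,1,1)$. The claim gives $k(k+11-d+22(m-1))\le12$, as required.
\end{proof}

\subsection{Lines and exceptional bundles}
The next two known results hold for every smooth $X$.

\begin{proposition}[\cite{IP99,Muk92,Sch01}]\label{lines}
The scheme $\Gamma$ is isomorphic to a plane quartic, possibly singular or non-reduced. A line has normal bundle $\cO\oplus\cO(-1)$ or $\cO(1)\oplus\cO(-2)$. The threefold $X$ contains conics.
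\end{proposition}

\begin{proposition}[{\cite{Kuz96}, \cite[Theorems 2.5 and 4.1]{Kuz09}, \cite{Fae07}, \cite[Section 4]{Fae14}, \cite{BKM24}}]\label{bundles}
There are vector bundles $\cE,\cU$ on $X$ of ranks $2,3$, with $c_1=-1$ and $c_2=7,10$, and exact sequences of bundles
\[
\ses{\cU}{\cO^{\oplus7}}{\cQ},\qquad\ses{\cK}{\cU^{\oplus3}}{\cQ^*},
\]
such that $(\cE,\cU,\cQ^*,\cO)$ and $(\cE,\cK,\cU,\cO)$ are full strong exceptional collections. The bundle $\cE^*$ is globally generated with $h^0(\cE^*)=8$, and
\[
\hom(\cU,\cQ^*)=\hom(\cK,\cU)=3,\qquad\hom(\cE,\cU)=\hom(\cE,\cK)=4.
\]
\end{proposition}

Put $\cR_2=\cE^*$, $\cR_3=\cU^*$, $\cR_4=\cQ$ and $\cR_6=\coker(\cE\to\rH^0(\cE^*)^*\otimes\cO)$. For $a\in\{2,3,4,6\}$ the bundle $\cR_a$ has rank $a$, $c_1=1$ and $\ch_2=12/a-a$. It satisfies $\RHom(\cR_a,\cO)=0$ and $\rH^{>0}(\cR_a)=0$, and its global sections give an exact sequence
\begin{equation}\label{evseq}
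\ses{\cR_{12/a}^*}{\cO^{\oplus(a+12/a)}}{\cR_a}.
\end{equation}
Since $\rH^1(\cR_a^*(-1))=\rH^2(\cR_a)^*=0$, we also have $\Hom(\cR_a|_S,\cO_S)=0$. A globally generated torsion-free sheaf with $c_1\le0$ is trivial. Hence $\cR_a$ and $\cR_a|_S$ are positive, that is, stable.

For each $a$ there is a full exceptional collection $(\cO,\cR_a,\cA_1,\cA_2)$ with $\RHom(\cA_1,\cA_2)=\CC^h$, as follows. The last two columns are explained in Section \ref{kron}.
\begin{equation}\label{pairs}
\begin{array}{c|c|c|c|c}
a&(\cA_1,\cA_2)&h&(n_1,n_2)&\bN_a\\ \hline
2&(\cK(1),\cU(1))&3&(1,1)&\PP^2\\
3&(\cK^*,\cE^*)&4&(1,1)&\PP^3\\
4&(\cU^*,\cE^*)&4&(2,1)&\Gr(2,4)\\
6&(\cQ,\cU^*)&3&(3,2)&\bK
\end{array}
\end{equation}
For $a=3,4$, dualize the collections of Proposition \ref{bundles}. For $a=2$, twist $(\cE,\cK,\cU,\cO)$ by $\cO(1)$ and move the last term to the front by Serre duality. For $a=6$, move the last term of $(\cO,\cQ,\cU^*,\cE^*)$ to the front and mutate it through $\cO$.

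\subsection{Kronecker modules}\label{kron}
Let $(\cA_1,\cA_2)$ be any exceptional pair of bundles with $\RHom(\cA_1,\cA_2)=\CC^h$. Then $\langle\cA_1,\cA_2\rangle$ is the derived category of the Kronecker quiver with $h$ arrows (\cite{Bon89}). The modules of dimension vector $(n_1,n_2)$ correspond to the complexes
\[
\cA_1^{\oplus n_1}\to\cA_2^{\oplus n_2},
\]
and the same holds in families. The path algebra is hereditary, so \emph{every indecomposable object of $\langle\cA_1,\cA_2\rangle$ is a shift of such a complex}.

A module is stable if $n_2n_1'<n_1n_2'$ for the dimension vector $(n_1',n_2')$ of each nonzero proper submodule. In the four cases of \eqref{pairs} the stable modules have a fine moduli space $\bN_a$, which is smooth, irreducible and projective of dimension $a$ (\cite{Dre88,Kin94}). A submodule with $n_2'=0$ is a direct summand. So an indecomposable module of dimension $(1,1)$ or $(2,1)$ is stable, and one of dimension $(3,2)$ is stable unless it has a submodule of dimension $(2,1)$.

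\section{Curves of maximal genus in $X$}

\subsection{The genus bound}
\begin{proposition}\label{bound}
A curve $C\subset X$ of degree $d$ has genus $g\le\pi(d)$. If equality holds, then $C$ is CM, $h^0(I_C(1))=1+\kappa(22-d)$ and $h^1(I_C(1))=0$.
\end{proposition}
\begin{proof}
Put $Z=C\cap S$. The sequences $\ses{I_C(m-1)}{I_C(m)}{I_{Z/S}(m)}$ and Lemma \ref{k3} give $h^0(I_C(1))\le1+\kappa(22-d)$ and
\begin{equation}\label{step}
h^2(I_C(m-1))\le\kappa(d-22(m-1))+h^2(I_C(m))\qquad(m\geq2).
\end{equation}
From $\chi(I_C(1))=13-d+g$ and \eqref{kappasym} we obtain
\begin{equation}\label{defect}
\begin{split}
\pi(d)-g={}&\Big(1+\kappa(22-d)-h^0(I_C(1))\Big)+h^1(I_C(1))\\
&+\Big(\sum_{i\geq1}\kappa(d-22i)-h^2(I_C(1))\Big).
\end{split}
\end{equation}
All three terms are non-negative, the last one by adding the inequalities \eqref{step}. Finally, removing embedded or isolated points raises the genus, so a curve of genus $\pi(d)$ has none.
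\end{proof}

\subsection{Degrees divisible by $22$}
\begin{proposition}\label{ci}
Let $d=22j$. Every CM-curve $C$ of degree $d$ and genus $g\geq\pi(d)-1$ is a complete intersection of type $(1,j)$ in $X$, and so has genus $\pi(d)$. The scheme $\bH_{d,\pi(d)}(X)$ is $\Gr(2,14)$ for $j=1$, and a $\PP^{\pi(d)}$-bundle over $\PP^{13}$ for $j\geq2$.
\end{proposition}
\begin{proof}
Suppose first that $\rH^0(I_C(1))=0$. By \eqref{defect}, $j\geq2$ and every inequality \eqref{step} is an equality. Taking $m=j+1$ gives $\rH^2(I_C(j))\neq0$. So there is a non-split extension
\[
\ses{\cO}{F}{I_C(j+1)}.
\]
The rank two sheaf $F$ is positive, with $c_1=j+1$ and $c_2=22j$. As $4c_2-22c_1^2<0$, Bogomolov's inequality shows that $F$ is unstable. Thus there is a sequence
\[
\ses{I_A(k)}{F}{I_B(j+1-k)},\qquad k>j+1-k\geq1,
\]
with $A,B$ of dimension at most one. Then $22j=22k(j+1-k)+\deg A+\deg B$, where the degrees are those of the one-dimensional parts. This forces $k=j$ and $A$ to be finite. The map $I_A(j)\to I_C(j+1)$ is nonzero, so it is multiplication by a nonzero linear form. This form vanishes on $C\setminus A$, hence on $C$ because $C$ is CM. This is a contradiction.

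So $C$ lies on a hyperplane section $T$, and $\omega_T\cong\cO_T$. The sheaf $M=I_{C/T}(j)$ is CM. Its Hilbert polynomial differs from that of $\cO_T$ by a constant, and $\chi(M)=g+1-11j^2\geq1$. By Serre duality there is a nonzero map $\cO_T\to M$ or $M\to\cO_T$. It is injective with finite cokernel, so it is an isomorphism because both sheaves have depth two. Hence $C\in|\cO_T(j)|$.

The complete intersections are parameterized bijectively by the smooth variety in the statement. Its dimension is $24$ for $j=1$ and $13+(11j^2+1)$ for $j\geq2$. This equals $h^0(N_{C/X})=h^0(\cO_C(1))+h^0(\cO_C(j))$. So the Hilbert scheme is smooth, and the parameterization is an isomorphism by Zariski's main theorem.
\end{proof}

\subsection{Reduction to the spaces $\bB_r$}\label{reduction}
Fix $1\le r\le21$ and put $a=\kappa(r)$ and $b=\kappa(22-r)=a+11-r$. For $0\le n\le a$, let $\bM_r^n$ be the moduli scheme of stable sheaves $G$ on $X$ with
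\[
\rank G=n,\qquad c_1(G)=1,\qquad\ch_2(G)=11-r,\qquad\chi(G)=n+b.
\]
It is projective. It is fine because $\chi(G\otimes^{\mathbf L}\cO_L(-1))=1$ for a line $L$ (\cite[Theorem 4.6.5]{HL10}). We define
\[
\bB_r:=\bM_r^a.
\]

\begin{lemma}\label{coh}
Let $G\in\bM_r^n$. Then $\RHom(\cO,G)=\CC^{n+b}$ and $\RHom(G,\cO)=\CC^{a-n}[-1]$. If $n=0$, then $\rH^0(G(m))=0$ for $m<0$ and $\rH^1(G(m))=0$ for all $m$.
\end{lemma}
\begin{proof}
We have $\rH^3(G)=\Hom(G,\cO(-1))^*=0$. To see that $\rH^2(G)=0$, we show that every extension $\ses{\cO(-1)}{F}{G}$ splits. Here $c_1(F)=0$ and $\ch_2(F)=22-r>0$. By Bogomolov's inequality, $F$ either has torsion (necessarily of dimension two) or is slope unstable. In both cases it has a torsion-free quotient $M$ with $c_1(M)<0$. The map $\cO(-1)\to M$ is nonzero since $G$ is positive. Let $M'$ be the saturation of its image. Then $M/M'$ is a torsion-free quotient of $G$ with $c_1\le0$, so it is zero. Hence $\cO(-1)\subset M\subset M^{**}\cong\cO(-1)$, and the extension splits.

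Thus $h^0(G)\geq n+b$. By Lemma \ref{updown}, the quotient of $G$ by $n$ independent sections lies in $\bM^0_r$. Since $\Hom(G,\cO)=0$, the assertions for $G$ follow from those for this quotient. So let $n=0$.

The restriction $G|_S$ is pure, hence stable, and $\chi(G(m)|_S)=11-(r-22m)$. By Lemma \ref{k3}(1),
\[
\rH^0(G(m)|_S)=0\ \ (m<0),\qquad h^0(G|_S)\le b,\qquad\rH^1(G(m)|_S)=0\ \ (m>0).
\]
The first vanishing gives $\rH^0(G(m))=0$ for $m<0$. Hence $b\le h^0(G)\le h^0(G|_S)\le b$. It follows that $\rH^1(G)=0$ and that $\rH^0(G)\to\rH^0(G|_S)$ is bijective. So the map $\rH^1(G(m-1))\to\rH^1(G(m))$ is injective for $m\le0$ and surjective for $m>0$, and all these groups vanish. Finally $h^2(G(-1))=\chi(G(-1))=a$ by \eqref{rr}, and Serre duality gives $\RHom(G,\cO)=\CC^a[-1]$.
\end{proof}

\begin{proposition}\label{grass}
\begin{enumerate}
\item $\bM_r^n$ is a $\Gr(a-n,a+b)$-bundle over $\bB_r$, with fiber $\Gr(a-n,\rH^0(G))$ over $G$.
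\item If $G_0\in\bM^0_r$, then $G_0$ is CM and $\cE xt^1(G_0,\cO)\in\bM^0_{22-r}$.
\item $\bB_r\cong\bB_{22-r}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) To $G\in\bB_r$ and $V\in\Gr(a-n,\rH^0(G))$ we attach $G'=G/(V\otimes\cO)$. To $G'\in\bM_r^n$ we attach its universal extension $G$ and the subspace $\Ext^1(G',\cO)^*\subset\rH^0(G)$. Both constructions preserve stability by Lemma \ref{updown}. They are mutually inverse because $\RHom(G,\cO)=0$ gives $V^*\cong\Ext^1(G',\cO)$. By Lemma \ref{coh} the spaces $\rH^0(G)$ and $\Ext^1(G',\cO)$ form vector bundles compatible with base change. So both constructions work over any base scheme.

(2) The sheaf $G_0$ is CM because $\rH^0(G_0(m))=\rH^1(G_0(m))=0$ for $m\ll0$. So $G_0'=\cE xt^1(G_0,\cO)=G_0^\vee[1]$ is pure, where $\vee$ is the derived dual. It has $c_1=1$, $\ch_2=r-11$ and $\chi=-\chi(G_0,\cO)=a$.

(3) For an object $F$ with $\RHom(F,\cO)=0$, put
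\[
\DD(F)=\mathrm{Cone}\big(F^\vee\to\RHom(\cO,F)^*\otimes\cO\big).
\]
This is duality followed by right mutation through $\cO$. Hence $\RHom(\DD(F),\cO)=0$. Also $\DD^2\cong\mathrm{id}$, because duality exchanges left and right mutations. Let $G\in\bB_r$ and let $G_0=G/(V\otimes\cO)$ with $\dim V=a$. The cone of $G^\vee\to V^*\otimes\cO$ is $G_0'$, so the octahedral axiom gives an exact sequence
\[
\ses{(\rH^0(G)/V)^*\otimes\cO}{\DD(G)}{G_0'}.
\]
As $\RHom(\DD(G),\cO)=0$, this is the universal extension of $G_0'$. Hence $\DD(G)\in\bB_{22-r}$. The functor $\DD$ is defined for families and commutes with base change, so it gives the isomorphism.
\end{proof}

Let $G\in\bM_r^0$, $j\geq0$ and $d=22j+r$. By \eqref{rr}, $\chi(G(-j-1))=a+11j^2+jr=\pi(d)+1$. So Lemma \ref{coh} and Serre duality give
\begin{equation}\label{extdim}
\RHom(G(-j),\cO)=\CC^{\pi(d)+1}[-1].
\end{equation}
By Lemma \ref{updown}, a non-split extension of $G(-j)$ by $\cO$ is torsion-free of rank one with $c_1=1$. It therefore has the form
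\begin{equation}\label{curveext}
\ses{\cO}{I_C(1)}{G(-j)}.
\end{equation}
Comparing $\ch_2$ shows that $\deg C=d$, and $C$ has genus $\chi(I_C)=\chi(G(-j-1))-1=\pi(d)$.

\begin{proposition}\label{tower}
We have $\bH_{r,\pi(r)}(X)\cong\bM^1_r$. For $d=22j+r$ with $j\geq1$, the scheme $\bH_{d,\pi(d)}(X)$ is a $\PP^{\pi(d)}$-bundle over $\bM_r^0$.
\end{proposition}
\begin{proof}
The first isomorphism is $C\mapsto I_C(1)$. Let $j\geq1$. By \eqref{extdim} the spaces $\PP(\Ext^1(G(-j),\cO))$ form a projective bundle over $\bM_r^0$, and \eqref{curveext} maps it to the Hilbert scheme. Conversely, every $C\in\bH_{d,\pi(d)}(X)$ has $h^0(I_C(1))=1$ and $h^1(I_C(1))=0$ by Proposition \ref{bound}. So the spaces $\rH^0(I_C(1))$ form a line bundle compatible with base change. The evaluation map is injective on each fiber, so its cokernels form a flat family of stable sheaves. Their twists by $\cO(j)$ lie in $\bM_r^0$ by the computation above. This gives a family of non-split extensions \eqref{curveext}, and hence the inverse morphism.
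\end{proof}

\section{Explicit description of the spaces $\bB_r$}

\subsection{Rational curves of degree $\leq5$}
For $d\le6$ we have $\kappa(d)=1$, so $\bB_d\cong\bH_d(X)$. In particular $\bB_1=\Gamma$. For $C\in\bH_d(X)$, Lemma \ref{coh} and Serre duality give $\RHom(\cO,I_C)=0$, so $\rH^1(\cO_C)=0$. Since $\cR_a$ is globally generated, $\rH^1(\cR_a|_C)=0$. Therefore
\begin{equation}\label{racoh}
\rH^{\geq2}(\cR_a\otimes I_C)=0,\qquad\chi(\cR_a\otimes I_C)=12/a-d\qquad(a=2,3,4,6).
\end{equation}

\begin{proposition}\label{low}
\begin{enumerate}
\item $\bB_2\cong\PP^2$, $\bB_3\cong\PP^3$ and $\bB_4\cong\Gr(2,4)$.
\item For $2\le d\le6$, some $C\in\bH_d(X)$ has a point of embedding dimension two.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d\in\{2,3,4\}$, $a=12/d$ and $C\in\bH_d(X)$. Suppose that a nonzero section of $\cR_a$ vanishes on $C$. The quotient $F$ of $\cR_a|_S$ by this section is stable of rank $a-1$ with $\ch_2=d-a$. The sheaf $\cE xt^1(F,\cO_S)$ is the structure sheaf of the zero locus, so $F^{**}/F$ has length at least $d$. Then \eqref{mukai} for $F^{**}$ gives $(a-1)(2d-1)\le12$, which is false. By \eqref{racoh} we conclude that $\RHom(\cR_a^*,I_C)=0$.

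The collection $(\cA_2^*,\cA_1^*,\cR_a^*,\cO)$ is full, so $I_C$ is an indecomposable object of $\langle\cA_2^*,\cA_1^*\rangle$. Its rank and $c_1$ determine the dimension vector and the parity of the shift in Section \ref{kron}. Hence for $d=2,3,4$ the sheaf $I_C$ is the cokernel of an injective map
\begin{equation}\label{lowres}
\cU\to\cQ^*,\qquad\cE\to\cU,\qquad\cE^{\oplus2}\to\cK
\end{equation}
respectively, given by a stable module. This identifies $\bH_d(X)$ with the open subscheme of $\PP^2$, $\PP^3$ or $\Gr(2,4)$ on which the map is injective with torsion-free cokernel. Since $\bH_d(X)$ is projective, (1) follows once it is non-empty. For $d=2$ this holds by Proposition \ref{lines}, and for $d=3,4$ it follows from (2).

We prove (2). The conics through a point form the degeneracy locus of a map $\cO_{\PP^2}(-1)^{\oplus3}\to\cO_{\PP^2}^{\oplus4}$. So the universal conic has degree $6$ over $X$. The lines sweep out a surface, which contains the supports of all singular conics. By generic smoothness there is a dense open set $X^\circ$ whose points lie on no line and on six distinct smooth conics. Choose a conic $C_1$, distinct points $x,x'\in C_1\cap X^\circ$, and conics $C_2\ni x$ and $C_3\ni x'$ different from $C_1$. The surface of lines is ample, so some line $L$ meets $C_1$. The reduced curves
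\[
C_1\cup L,\qquad C_1\cup C_2,\qquad C_1\cup C_2\cup L,\qquad C_1\cup C_2\cup C_3
\]
and $C_1\cup C_3$ are connected, so they have genus $0$ by Proposition \ref{bound}. Hence $C_1$ meets each of $L,C_2,C_3$ in a single reduced point, and in particular $x\notin C_3$. So the four displayed curves have degrees $3,4,5,6$. The first has a node at $C_1\cap L$, and the others have a node at $x$.

Finally, suppose that all conics are smooth. Then no two lines meet. No line has normal bundle $\cO(1)\oplus\cO(-2)$, since such a line supports a planar double line. So $\Gamma$ is smooth and the universal line embeds in $X$ as a smooth ruled surface. This is impossible, since a smooth surface in $X$ has nef canonical class by adjunction. Thus $X$ contains a singular plane conic.
\end{proof}

\begin{proposition}\label{five}
$\bB_5$ is a $\PP^3$-bundle over $\bB_2\cong\PP^2$.
\end{proposition}
\begin{proof}
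Let $C\in\bH_5(X)$, and suppose that $\cE^*\otimes I_C$ has two independent sections. They remain independent on $S$ and define a map $\cE|_S^{\oplus2}\to\cO_S$. By stability of $\cE|_S$ its image is the ideal of a finite scheme, of some length $d'\geq5$. Its kernel $F$ has rank $3$, $c_1=-2$ and $\ch_2=8+d'$. A saturated destabilizing subsheaf of $F$ would have rank two and slope $-1/2$. It would therefore be a summand $\cE|_S\otimes v$ with $v\in\CC^2$, contrary to the independence of the sections. So $F$ is stable, and \eqref{mukai} gives $3(11+d')\le45$, which is false. By \eqref{racoh}, $\RHom(\cE,I_C)=\CC$. For a conic $C'$, the resolution \eqref{lowres} and \eqref{racoh} give $\RHom(\cE,I_{C'})=\CC^4$.

By Lemma \ref{updown}, a nonzero section $s$ of $\cE^*$ vanishes on a curve $Z_s$. It is a local complete intersection of degree $7$ with $\omega_{Z_s}\cong\cO_{Z_s}$. For $d=2,5$ let $Y_d\subset\bH_d(X)\times\PP(\rH^0(\cE^*))$ be the scheme of pairs with $C\subset Z_s$. By the first paragraph, $Y_5\cong\bH_5(X)$ and $Y_2$ is a $\PP^3$-bundle over $\bH_2(X)$.

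Linkage (\cite{PS74}) is an involution on the CM-subcurves of $Z_s$. It sends $C$ to the curve with ideal $\cH om(\cO_C,\cO_{Z_s})\cong\omega_C$, which has degree $7-\deg C$ and the same genus. It preserves flatness and commutes with base change, because $\cE xt^{>0}_{Z_s}(\cO_C,\cO_{Z_s})=0$. Hence $Y_5\cong Y_2$.
\end{proof}

\subsection{The rigid cases}
\begin{lemma}\label{van}
Let $G\in\bB_r$ have rank $a\in\{2,3,4,6\}$. Then $\Ext^{\geq2}(G,\cR_a)=0$, and every nonzero map between $G$ and $\cR_a$, in either direction, is injective.
\end{lemma}
\begin{proof}
By stability $\Ext^3(G,\cR_a)^*=\Hom(\cR_a,G(-1))=0$. Lemma \ref{coh} gives $\rH^1(G(-1))=0$. So by \eqref{evseq} the group $\Ext^2(G,\cR_a)^*=\Ext^1(\cR_a,G(-1))$ is a quotient of $\Hom(\cR_{12/a}^*,G(-1))$. This vanishes by stability, as $-a/12>1/a-1$. The image of a nonzero map between $G$ and $\cR_a$ has $c_1\geq1$, so it has full rank.
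\end{proof}

\begin{proposition}\label{rigid}
$\bB_7$ and $\bB_{10}$ are reduced points.
\end{proposition}
\begin{proof}
We have $\cR_2\in\bB_7$ and $\cR_3\in\bB_{10}$. Any $G$ in the same space as $\cR_a$ has $\chi(G,\cR_a)=1$. By Lemma \ref{van} it embeds in $\cR_a$, so $G\cong\cR_a$. Finally $\Ext^1(\cR_a,\cR_a)=0$.
\end{proof}

\subsection{Blow-ups along the curve of lines}
\begin{proposition}\label{blowup}
Let $(a,r)$ be one of $(2,8)$, $(3,11)$, $(4,13)$, $(6,16)$. There is a closed embedding $\Gamma\subset\bN_a$ such that $\bB_r\cong\Bl_\Gamma\bN_a$. The exceptional divisor is a $\PP^{a-2}$-bundle over $\Gamma$.
\end{proposition}
\begin{proof}
Write $\cR=\cR_a$ and let $\cG$ be a universal sheaf for $\bB_r$. Here $\kappa(r)=a$ and $b=12/a-1$. So every $G\in\bB_r$ has $\ch(G)=\ch(\cR)-\ch(\cO_L)$, where $L$ is a line. Since $h^0(\cR)>h^0(G)$, Lemma \ref{van} gives $\Hom(\cR,G)=0$.

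\emph{Step 1: two kinds of sheaves.} Global generation gives $\cR|_L\cong\cO_L^{\oplus(a-1)}\oplus\cO_L(1)$. By Serre duality,
\[
\RHom(\cO_L,\cO)=0,\qquad\RHom(\cO_L,\cR)=\CC[-2].
\]
Thus $\chi(G,\cR)=0$. By Lemma \ref{van}, either $\RHom(G,\cR)=0$ or $G$ embeds in $\cR$. In the second case the cokernel is globally generated with Hilbert polynomial $m+1$. Modulo its finite part it is $\cO_L(k)$ for a line $L$ and some $k\geq0$. So $k=0$, the finite part vanishes, and we have
\begin{equation}\label{second}
\ses{G}{\cR}{\cO_L}.
\end{equation}
Conversely, every nonzero map $\cR\to\cO_L$ is surjective with kernel in $\bB_r$.

For $G$ as in \eqref{second}, both $\Hom(G,\cR)$ and $\Ext^1(G,\cR)$ are one-dimensional. Near such a point the relative complex $\RHom(\cG,\cR)$ is therefore $[\cO\xrightarrow{u}\cO]$ in degrees $0,1$. The equations $u=0$ define a closed subscheme $D\subset\bB_r$. A morphism $\Lambda\to\bB_r$ factors through $D$ if and only if, locally on $\Lambda$, there is a fiberwise nonzero map $\cG_\Lambda\to\cR_\Lambda$. Such a map is unique up to a unit and has flat cokernel. Hence $D$ is the projective bundle over $\Gamma$ with fibers $\PP(\Hom(\cR,\cO_L))=\PP^{a-2}$.

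\emph{Step 2: a morphism to $\bN_a$.} For $F\in\langle\cR,\cA_1,\cA_2\rangle$, that is, for $\RHom(F,\cO)=0$, the projection $\Phi(F)\in\langle\cA_1,\cA_2\rangle$ is given by the triangle
\begin{equation}\label{proj}
\Phi(F)\to F\to\RHom(F,\cR)^*\otimes\cR.
\end{equation}
This is defined for families and commutes with base change. If $G\notin D$, then $\Phi(G)=G$. If $G$ is as in \eqref{second}, then $\Phi(G)=J_L:=\Phi(\cO_L[-1])$, which lies in a non-split triangle
\begin{equation}\label{jl}
\cR\to J_L\to\cO_L[-1].
\end{equation}
In both cases $\Phi(G)$ is indecomposable, and $\cH^0(\Phi(G))$ is stable of rank $a$ with $c_1=1$. By Section \ref{kron}, $\Phi(G)$ is a shift of a complex $\cA_1^{\oplus n_1}\to\cA_2^{\oplus n_2}$ placed in degrees $0,1$. Its rank and $c_1$ show that $(n_1,n_2)$ is as in \eqref{pairs} and that the shift is even. Since $\cH^0\neq0$, the shift is zero.

This module is stable. Otherwise $a=6$ and there is a subcomplex $\cQ^{\oplus2}\to\cU^*$, whose kernel is a subsheaf of $\cH^0(\Phi(G))$. If the image in $\cU^*$ has rank $3$, the kernel has rank $5$ and $c_1\geq1$. If not, the kernel has $c_1\geq2$. Both contradict the stability of $\cH^0(\Phi(G))$.

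We obtain a morphism $f\colon\bB_r\to\bN_a$. It identifies $\bB_r\setminus D$ with the open set of modules for which the complex is surjective with stable kernel.

\emph{Step 3: $D$ is a Cartier divisor.} Near $G$, the scheme $\bB_r$ is cut out by $\ext^2(G,G)$ equations in a smooth germ of dimension $\ext^1(G,G)$ (\cite[Section 2.A]{HL10}). By \eqref{vdim}, every component has dimension at least $12-ab=a$. But $\dim D=a-1$, and $\bB_r\setminus D$ is open in $\bN_a$. Hence $\bB_r$ is a local complete intersection of pure dimension $a$, and $D$ contains no component. So $D$ is a Cartier divisor. Also $f$ is dominant, hence surjective.

\emph{Step 4: the embedding of $\Gamma$.} Let $\cJ$ be the universal complex over $\bN_a$. Since $f$ is surjective, each of its fibers $J$ is either a sheaf in $\bB_r\setminus D$ or some $J_L$. The space $\Hom(\cR,J)$ is zero in the first case and $\CC$ in the second, and there are no negative Ext groups. So near $J_L$ the relative complex $\RHom(\cR,\cJ)$ has the form $\cO\to\cO^{\oplus k}\to\cdots$, starting in degree $0$. The entries of the first map define a closed subscheme $\Gamma'\subset\bN_a$. A morphism $\Lambda\to\bN_a$ factors through $\Gamma'$ if and only if, locally on $\Lambda$, there is a fiberwise nonzero map $\cR_\Lambda\to\cJ_\Lambda$. Such a map is unique up to a unit.

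By \eqref{jl}, the cone of this map, shifted by one, is a flat family of sheaves $\cO_L$. This gives a morphism $\Gamma'\to\Gamma$. In the other direction, \eqref{jl} for the universal line shows that $L\mapsto J_L$ is a morphism $\Gamma\to\Gamma'$, and that $\Gamma\to\Gamma'\to\Gamma$ is the identity. The other composite is the identity too: as $\Phi(\cR)=0$, applying $\Phi$ to the cone of $\cR_\Lambda\to\cJ_\Lambda$ returns $\cJ_\Lambda$. We identify $\Gamma$ with $\Gamma'$.

\emph{Step 5: $f^{-1}(\Gamma)=D$ as schemes.} The two agree as sets. Let an affine scheme $\Lambda$ map to a small neighborhood of a point of $D$. For $F=\cG_\Lambda$, the last term of \eqref{proj} is $[\cR_\Lambda\xrightarrow{u}\cR_\Lambda]$ in degrees $-1,0$. We have $\Hom(\cR_\Lambda,\cG_\Lambda)=0$, because this holds on every fiber. Hence
\[
\Hom(\cR_\Lambda,\Phi(\cG_\Lambda))\cong\{v\in\cO(\Lambda)\mid uv=0\},
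\]
functorially in $\Lambda$. So a fiberwise nonzero map exists exactly when $u=0$ on $\Lambda$, which proves the claim. By \eqref{second}, $f|_D$ is the bundle projection of Step 1.

\emph{Step 6: conclusion.} By Steps 3 and 5, $f$ lifts to $\tilde f\colon\bB_r\to\Bl_\Gamma\bN_a$, and the tautological bundle pulls back to $\cO(-D)$. On a fiber $\PP^{a-2}$ of $D\to\Gamma$ we may take $\cG=\ker(\cR\boxtimes\cO\to\cO_L\boxtimes\cO(1))$. The line bundles formed by $\Hom(G,\cR)$ and $\Ext^1(G,\cR)$ are then $\cO$ and $\cO(-1)$. So $\cO(-D)$ restricts to $\cO(1)$, and $\tilde f$ embeds this fiber linearly. Thus the proper morphism $\tilde f$ is a closed embedding on every scheme-theoretic fiber of $f$, and so it is a closed embedding. It is dominant and its target is integral. Hence it is an isomorphism.
\end{proof}

\begin{proposition}\label{base}
The schemes $\bB_r$ and their Poincar\'e polynomials are as in Table \ref{tab}, and $\bB_r$ has pure dimension $12-\kappa(r)\kappa(22-r)$. It is singular if and only if $\Gamma$ is singular and $r\equiv\pm1,\pm6,\pm9,11\pmod{22}$.
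\end{proposition}
\begin{proof}
Combine Propositions \ref{low}, \ref{five}, \ref{rigid} and \ref{blowup} with $\bB_6\cong\bB_{16}$ and $\bB_9\cong\bB_{13}$. For $r=8$, the CM-curve $\Gamma$ is a Cartier divisor in $\PP^2$, so the blow-up is trivial. The dimensions can be read from the table.

Let $a\geq3$ in Proposition \ref{blowup}. Since $\Gamma$ is planar, it is given in suitable local analytic coordinates on $\bN_a$ by $z_1=\dots=z_{a-2}=\varphi(x,y)=0$. One chart of the blow-up is smooth, and the others are hypersurfaces $z_iw=\varphi(x,y)$ in $\CC^{a+1}$. So the blow-up is singular exactly when $\Gamma$ is.

Since $\bN_a$ is smooth and $f$ is birational, $f^*$ is injective on rational cohomology. The Mayer--Vietoris sequence of the blow-up therefore gives $P(\bB_r)=P(\bN_a)+P(D)-P(\Gamma)=P(\bN_a)+p[a-2]\gamma$.
\end{proof}

\section{Smoothness and Poincar\'e polynomial of $\bH_{d,g}(X)$}

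\subsection{Deformation spaces of curves with extra points}
Near the disjoint union of a curve $C\in\bH_{d,g}(X)$ and a point, $\bH_{d,g-1}(X)$ is analytically isomorphic to $\bH_{d,g}(X)\times X$. This gives the following.

\begin{lemma}\label{addpoint}
If $\bH_{d,g}(X)$ is non-empty (resp. singular), then so is $\bH_{d,g-1}(X)$.
\end{lemma}

Let $I$ be the ideal sheaf of a CM-curve $C$ of degree $d$ and genus $g$. Let $\phi\colon I\to M$ be a surjection onto a sheaf of finite length $k$, with kernel $I'$. Composition with $\phi$ defines maps
\[
\alpha_i\colon\Ext^1(I,I(-i))\oplus\Ext^1(M,M(-i))\to\Ext^1(I,M(-i)),\qquad i=0,1.
\]

\begin{lemma}\label{tangent}
\begin{enumerate}
\item We have
\[
\ext^1(I',I')\geq\ext^1(I,I)+\ext^1(M,M)-\hom(M,M)+k,
\]
with equality if and only if $\alpha_0$ and $\alpha_1$ are surjective.
\item If $\bH_{d,g-k}(X)$ is smooth, then $\ext^1(I',I')=\ext^1(I,I)+3k$.
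\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sheaf $I$ has projective dimension one. So $\Ext^{\geq2}(I,M)=0$, $\Ext^{\le1}(M,I)=0$ and $\hom(I,M)-\ext^1(I,M)=k$. Writing $I'$ as the complex $[I\to M]$ gives a spectral sequence converging to $\Ext^\bullet(I',I')$, with columns
\[
E_1^{-1,q}=\Ext^q(M,I),\quad E_1^{0,q}=\Ext^q(I,I)\oplus\Ext^q(M,M),\quad E_1^{1,q}=\Ext^q(I,M).
\]
Up to signs, $d_1^{0,1}$ is $\alpha_0$ and $d_1^{-1,2}$ is Serre dual to $\alpha_1$. So the graded pieces of $\Ext^1(I',I')$ are
\[
\Hom(I,M)/\Hom(M,M),\qquad\ker\alpha_0,\qquad\ker\big(d_2\colon(\coker\alpha_1)^*\to\coker\alpha_0\big).
\]
The difference between the two sides of the inequality is therefore $\dim\coker\alpha_0+\dim\ker d_2$. This vanishes exactly when both cokernels do.

(2) For a torsion-free sheaf $F\neq0$, the space of length one quotients of $F$ is proper over $X$ with non-empty connected fibers, so it is connected. By induction the subsheaves of $I$ of colength $k$ form a connected subset of $\bH_{d,g-k}(X)$. If the Hilbert scheme is smooth, the dimension of its tangent space is constant on this subset. At the union of $C$ and $k$ isolated points the dimension is $\ext^1(I,I)+3k$.
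\end{proof}

We also need a local computation. Let $M=\CC_x$, where $x\in C$ and $I_x=(t,v)$ with $\phi(t)=0$. Near $x$ the map $\phi$ factors through $I/(t)\cong\cO/(t)$, and $\Ext^1(I/(t),\CC_x)\to\Ext^1(I,\CC_x)$ is an isomorphism of one-dimensional spaces. The map $T_xX=\Ext^1(\CC_x,\CC_x)\to\Ext^1(\cO/(t),\CC_x)$ is the differential of $t$. Hence
\begin{equation}\label{local}
\Ext^1(\CC_x,\CC_x)\to\Ext^1(I,\CC_x)\cong\CC\quad\text{is zero if and only if }t\in\mathfrak m_x^2.
\end{equation}

\subsection{The singular cases}
\begin{proposition}\label{two}
$\bH_{d,\pi(d)-2}(X)$ is singular for all $d\geq1$.
\end{proposition}
\begin{proof}
Take $C\in\bH_{d,\pi(d)}(X)$, which exists by Sections 3 and 4, and $x\in C$. The ideal $I_C$ needs at least two generators at $x$, so it surjects onto $M=\CC_x^{\oplus2}$. Then $\ext^1(M,M)-\hom(M,M)+2=10>6$. Apply Lemma \ref{tangent}.
\end{proof}

\begin{lemma}\label{node}
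For $1\le r\le21$ there are $G\in\bM^0_r$ and $x\in X$ such that $G_x\cong\cO_{X,x}/(t)$ with $t\in\mathfrak m_x^2$.
\end{lemma}
\begin{proof}
By Proposition \ref{grass}(2) we may assume $r\geq11$. Then $a\geq4$ or $a=b=3$. Take $G'\in\bB_r$ and a general point $x$. At $x$ the sheaf $G'$ is locally free, and it is generated by global sections by Lemma \ref{updown}(2). So the sections vanishing at $x$ form a space of dimension $b\geq1$. Choose a nonzero $s_1$ in this space whose derivative $T_xX\to G'\otimes\CC_x$ is not surjective. This is automatic for $a\geq4$, and for $a=b=3$ it is the vanishing of one cubic form on $\CC^3$. Choose sections $s_2,\dots,s_a$ whose values at $x$ span a hyperplane containing the image of that derivative. The map $(s_1,\dots,s_a)\colon\cO^{\oplus a}\to G'$ has corank one at $x$, and its determinant lies in $\mathfrak m_x^2$. Its cokernel is the required $G$.
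\end{proof}

\begin{proposition}\label{one}
If $d\geq2$ and $22\nmid d$, then $\bH_{d,\pi(d)-1}(X)$ is singular.
\end{proposition}
\begin{proof}
By Lemma \ref{addpoint} we may assume that $\bH_{d,\pi(d)}(X)$ is smooth. We will find a curve $C$ in it with ideal $I$, a point $x\in C$ and a surjection $\phi\colon I\to\CC_x$ such that
\begin{enumerate}
\item[(i)] $I_x=(t,v)$ with $t\in\mathfrak m_x^2$ and $\phi(t)=0$;
\item[(ii)] the map $\Ext^1(I,I(-1))\to\Ext^1(I,\CC_x(-1))$ is zero.
\end{enumerate}
By \eqref{local}, $\alpha_1$ is then not surjective, and Lemma \ref{tangent} gives the result.

Let $d\le6$. Proposition \ref{low}(2) provides $C$, $x$ and $\phi$ with (i). The scheme $\bH_d(X)$ is smooth of dimension $d$, so \eqref{vdim} gives $\Ext^1(I,I(-1))=\Ext^2(I,I)^*=0$. This proves (ii).

Let $d=22j+r\geq7$, so that $\pi(d)\geq1$. Take $G$ and $x$ from Lemma \ref{node}. The fiber of $\cE xt^1(G(-j),\cO)$ at $x$ is one-dimensional. By \eqref{extdim}, some nonzero class in $\Ext^1(G(-j),\cO)$ vanishes in this fiber. The extension \eqref{curveext} that it defines is not locally free at $x$, so $x\in C$. Let $\phi$ be the composite $I\to G(-j-1)\to\CC_x$. The section of $I(1)$ in \eqref{curveext} is an equation of the support of $G$, and $G$ is cyclic at $x$. So (i) holds.

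By Propositions \ref{grass} and \ref{tower} our assumption implies that $\bM_r^0$ is smooth, and by Proposition \ref{base} its dimension is $12$. Then \eqref{vdim} gives $\Ext^1(G,G(-1))=\Ext^2(G,G)^*=0$. The map in (ii) factors through the middle term of the exact sequence
\[
\Ext^1(G,G(-1))\to\Ext^1(I,G(-j-2))\to\rH^1(G(-j-1)).
\]
The last term vanishes by Lemma \ref{coh}. This proves (ii).
\end{proof}

\subsection{The smooth cases below the maximal genus}
\begin{proposition}\label{except}
Suppose that $22\mid d$, or that $d=1$ and $\Gamma$ is smooth. Put $\bH=\bH_{d,\pi(d)}(X)$. Then the universal curve $\cC\subset\bH\times X$ is smooth, and $\bH_{d,\pi(d)-1}(X)\cong\Bl_\cC(\bH\times X)$.
\end{proposition}
\begin{proof}
For $d=1$, $\cC$ is a $\PP^1$-bundle over $\Gamma$. For $d=22$ it is a $\Gr(2,13)$-bundle over $X$. For $d=22j>22$ it is a $\PP^{\pi(d)-1}$-bundle over the universal hyperplane section, which is a $\PP^{12}$-bundle over $X$. So $\cC$ is smooth. Hence $Y=\Bl_\cC(\bH\times X)=\mathrm{Proj}\,\mathrm{Sym}\,I_\cC$ is smooth and irreducible of dimension $\dim\bH+3$. It parameterizes the triples $(C,x,\phi\colon I_C\twoheadrightarrow\CC_x)$, with $\phi$ taken up to scalars. Taking $\ker\phi$ gives a morphism $Y\to\bH_{d,\pi(d)-1}(X)$. It is bijective, because there is no CM-curve of degree $d$ and genus $\pi(d)-1$. This is clear for $d=1$, and it is Proposition \ref{ci} otherwise.

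We check that $\alpha_0$ and $\alpha_1$ are surjective for every triple. If $x\notin C$, their targets vanish. If $C$ is a line through $x$, use \eqref{local}. Let $C$ be a complete intersection of type $(1,j)$. Its Koszul resolution gives maps $\rH^0(F(j+1))\to\Ext^1(I_C,F)$ that are natural in $F$ and surjective when $F$ has finite length. As $I_C(j+1-i)$ is globally generated for $i=0,1$, it follows that $\Ext^1(I_C,I_C(-i))\to\Ext^1(I_C,\CC_x(-i))$ is surjective.

By Lemma \ref{tangent}(1), every tangent space of $\bH_{d,\pi(d)-1}(X)$ has dimension $\dim Y$. So this scheme is smooth, and the bijection is an isomorphism by Zariski's main theorem.
\end{proof}

\subsection{Proof of the main theorems}\label{final}
\begin{proof}[Proof of Theorem \ref{mainthm2}]
Part (1) follows from Propositions \ref{grass}, \ref{tower} and \ref{base}. Part (2) is Proposition \ref{ci}. Part (3) follows from Proposition \ref{except}, the description of $\cC$ in its proof, and $P(X)=[4]$. The Poincar\'e polynomials are given by the usual formulas for Grassmannian bundles and smooth blow-ups.
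\end{proof}

\begin{proposition}\label{mainpr}
The scheme $\bH_{d,g}(X)$ is non-empty exactly for $g\le\pi(d)$, and it is then smooth exactly in the cases listed in Theorem \ref{mainthm}.
\end{proposition}
\begin{proof}
The first assertion follows from Proposition \ref{bound}, Theorem \ref{mainthm2} and Lemma \ref{addpoint}. For $g=\pi(d)$, smoothness is decided by Theorem \ref{mainthm2} and Proposition \ref{base}. For $g=\pi(d)-1$ it is decided by Propositions \ref{one} and \ref{except}, together with Lemma \ref{addpoint} when $d=1$ and $\Gamma$ is singular. For $g\le\pi(d)-2$ the scheme is singular by Proposition \ref{two} and Lemma \ref{addpoint}.
\end{proof}

\begin{thebibliography}{BKM24}
\bibitem[AF06]{AF06} E. Arrondo and D. Faenzi, \emph{Vector bundles with no intermediate cohomology on Fano threefolds of type $V_{22}$}, Pacific J. Math. 225 (2006).
\bibitem[BKM24]{BKM24} A. Bayer, A. Kuznetsov and E. Macr\`i, \emph{Mukai bundles on Fano threefolds}, arXiv:2402.07154.
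\bibitem[Bon89]{Bon89} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).
\bibitem[BF11]{BF11} M. C. Brambilla and D. Faenzi, \emph{Moduli spaces of rank-2 ACM bundles on prime Fano threefolds}, Michigan Math. J. 60 (2011).
\bibitem[CN12]{CN12} D. Chen and S. Nollet, \emph{Detaching embedded points}, Algebra Number Theory 6 (2012).
\bibitem[CKK24]{CKK24} K. Chung, J. Kim and J.-S. Kim, \emph{Rational quartic curves in the Mukai--Umemura variety}, arXiv:2412.17721.
\bibitem[CL26]{CL26} K. Chung and D.-W. Lee, \emph{Hilbert schemes of low-degree rational curves on a prime Fano threefold of degree $22$}, arXiv:2609.08176.
\bibitem[DRS26]{DRS26} V. Di Gennaro, A. Rapagnetta and P. Sabatino, \emph{On the genus of a curve in a projective $3$-fold}, arXiv:2601.17852.
\bibitem[Dr\'e88]{Dre88} J.-M. Dr\'ezet, \emph{Cohomologie des vari\'et\'es de modules de hauteur nulle}, Math. Ann. 281 (1988).
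\bibitem[Fae07]{Fae07} D. Faenzi, \emph{Bundles over Fano threefolds of type $V_{22}$}, Pacific J. Math. 230 (2007).
\bibitem[Fae14]{Fae14} D. Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. 144 (2014).
\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[IP99]{IP99} V. Iskovskikh and Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.
\bibitem[Kin94]{Kin94} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).
\bibitem[KS04]{KS04} J. Koll\'ar and F.-O. Schreyer, \emph{Real Fano 3-folds of type $V_{22}$}, The Fano Conference, Univ. Torino, 2004.
\bibitem[Kuz96]{Kuz96} A. Kuznetsov, \emph{An exceptional set of vector bundles on the varieties $V_{22}$}, Moscow Univ. Math. Bull. 51 (1996).
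\bibitem[Kuz09]{Kuz09} A. Kuznetsov, \emph{Derived categories of Fano threefolds}, Proc. Steklov Inst. Math. 264 (2009).
\bibitem[KPS18]{KPS18} A. Kuznetsov, Yu. Prokhorov and C. Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. 13 (2018).
\bibitem[Laz86]{Laz86} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).
\bibitem[Mar01]{Mar01} E. Markman, \emph{Brill--Noether duality for moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 10 (2001).
\bibitem[Moi67]{Moi67} B. Moishezon, \emph{Algebraic homology classes on algebraic varieties}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967).
\bibitem[Muk84]{Muk84} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).
\bibitem[Muk92]{Muk92} S. Mukai, \emph{Fano 3-folds}, Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, 1992.
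\bibitem[PS74]{PS74} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. 26 (1974).
\bibitem[Sch01]{Sch01} F.-O. Schreyer, \emph{Geometry and algebra of prime Fano 3-folds of genus 12}, Compositio Math. 127 (2001).
\bibitem[SS23]{SS23} R. Skjelnes and G. G. Smith, \emph{Smooth Hilbert schemes: their classification and geometry}, J. Reine Angew. Math. 794 (2023).
\bibitem[Yos99]{Yos99} K. Yoshioka, \emph{Some examples of Mukai's reflections on K3 surfaces}, J. Reine Angew. Math. 515 (1999).
\end{thebibliography}

\end{document}
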